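\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{paircorollary}{Corollary~\ref{coro:pair}}
\newtheorem*{almostallcorollary}{Corollary~\ref{coro:almostall}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\PSLt}{\widetilde{\mathrm{PSL}}_2(\R)}

\begin{document}

\title{L-spaces and finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Wilkes found closed graph manifolds that are not homeomorphic, although
their fundamental groups have the same finite quotients. We show that finite
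quotients do not even decide the three properties in the L-space conjecture:
having a left-orderable fundamental group, carrying a co-orientable taut
foliation, and not being an L-space. Our manifolds are assembled from two
periodic surface maps, and the main theorem expresses both their
orderability and an operation preserving their finite quotients in terms of
rotation data. It follows that all but finitely many manifolds in the family
share their finite quotients with a manifold of the opposite kind. Finite
quotients also fail to decide whether there is an Anosov flow with
orientable foliations.
\end{abstract}

\maketitle

How much of the topology of a closed orientable irreducible $3$-manifold $Y$
can be read from the finite quotients of $\pi_1(Y)$? They determine the
geometry of $Y$ \cite{WZ} and whether $Y$ fibers over the circle \cite{JZ}.
Here we ask about the three properties that the L-space conjecture
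\cite{BGW, Juhasz} predicts to be equivalent: that $\pi_1(Y)$ is
left-orderable, that $Y$ carries a co-orientable taut foliation, and that
$Y$ is not a Heegaard Floer L-space. All three hold when the first Betti
number is positive, so the question concerns rational homology spheres. We
know of no earlier answer for any of the three. (Among groups in general,
many properties are invisible in finite quotients; see \cite{KK}. We recall
that W. Jang and J. Kim have shown this for bi-orderability.)

Distinct $3$-manifold groups with the same finite quotients were found among
torus bundles by L. Funar \cite{Funar}, among mapping tori of periodic maps
by J. Hempel \cite{Hempel}, and among graph manifolds by G. Wilkes
\cite{W2}, who classified the closed graph manifolds for which this occurs.
Recently C.-F. Nyberg-Brodda \cite{NB} gave examples among free-by-cyclic
groups. The bundles of Funar and Hempel have positive Betti number, and it
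is among Wilkes's manifolds that we shall look.

Our bookkeeping resembles that in the classification of roots of Dehn twists by
D. McCullough and K. Rajeevsarathy \cite{MR}. They cut along the twisting
curve, record the remaining periodic map by a \emph{data set} of rotation
numbers, and turn the requirement that the two sides of the cut fit together
into a condition on these numbers. We use two periodic maps, and glue their
mapping tori so that the boundary of the page on each side becomes the
orbit on the other. Theorem~\ref{thm:main} says that the finite quotients of
the resulting group $G(D)$ are unchanged when the data set $D$ is acted on
by a unit $\kappa$, while $G(D)$ is left-orderable exactly when two sums of
fractional parts agree. The action of the units does not respect this
condition. A first consequence is

\begin{paircorollary}
The two groups
\begin{multline*}
G_\pm=\langle\, x_1,x_2,x_3,y_1,y_2,y_3,h,k \mid
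x_1^3=x_2^3=x_3^3=h^{\pm1},\ y_1^2=y_2^4=y_3^4=k,\\
x_1x_2x_3=kh^{\pm1},\ y_1y_2y_3=hk\,\rangle
\end{multline*}
have the same finite quotients, and are the fundamental groups of closed
orientable irreducible $3$-manifolds $Y_\pm$. Moreover,
\begin{enumerate}
\item[(a)] $G_+$ is left-orderable, $Y_+$ carries a co-orientable taut
foliation, and $Y_+$ is not an L-space.
\item[(b)] $G_-$ is not left-orderable, $Y_-$ carries no co-orientable taut
foliation, and $Y_-$ is an L-space.
\end{enumerate}
\end{paircorollary}

\noindent In particular, the finite quotients of $\pi_1(Y)$ do not determine
the rank of the Heegaard Floer homology of $Y$.

In Section~\ref{sec:examples} we use the periodic maps behind the roots of
D. Margalit and S. Schleimer \cite{MS} to obtain arbitrarily many manifolds
with the same finite quotients, exactly half of which carry a taut
foliation. We also find an Anosov flow on $Y_+$. Section~\ref{sec:twins}
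shows that such behavior is the rule in our family:

\begin{almostallcorollary}
For all but finitely many data sets $D$, there is a unit $\kappa$ such that
exactly one of $G(D)$ and $G(\kappa D)$ is left-orderable.
\end{almostallcorollary}

\noindent The proof rests on an estimate that we postpone to
Section~\ref{sec:lemma}. In Section~\ref{sec:geometric} we observe that no
Seifert fibered or Sol manifold could have served as an example.

Each half of Theorem~\ref{thm:main} has close antecedents. Part~(a) is a
special case of Wilkes's classification, for which we give a short counting
proof. Part~(b) belongs to the theory of Seifert groups acting on the line
\cite{EHN, JN, Naimi}, and could be extracted from the gluing results of
S. Boyer and A. Clay \cite{BC}; we prove it directly. What is new is the
comparison of the two halves, and the consequences just listed.

\section{The main theorem}
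\label{sec:main}

A \emph{triple} is a list $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ of rational
numbers such that
\begin{enumerate}
\item[(i)] no $\gamma_i$ is an integer, and
\item[(ii)] $\gamma_1+\gamma_2+\gamma_3$ is an integer.
\end{enumerate}
We identify triples that differ by a permutation or by adding integers to
the entries. Write $\gamma_i=c_i/n_i$ in lowest terms, with $n_i>1$. The
\emph{degree} of $\gamma$ is $n=\lcm(n_1,n_2,n_3)$. By (ii), it is the least
common multiple of any two of the $n_i$. In the language of \cite{MR}, the
pairs $(c_i,n_i)$ describe a surface map of order $n$ whose quotient
orbifold is a sphere with three cone points, and (ii) is condition (iv) of
that paper.

The sum $\{\gamma_1\}+\{\gamma_2\}+\{\gamma_3\}$ of the fractional parts is
$1$ or $2$, and we call it the \emph{type} of $\gamma$. The triples $\gamma$
and $-\gamma$ have different types.

A \emph{data set} is a pair of triples $D=(\gamma;\delta)$. We write
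$\delta_j=d_j/m_j$ in lowest terms, let $m$ be the degree of $\delta$, and
put $N=\lcm(n,m)$. A unit $\kappa$ modulo $N$, with inverse
$\overline\kappa$, acts by
\[ \kappa D=(\kappa\gamma;\overline\kappa\delta)\ .\]

To attach a manifold to $D$, choose the entries of $\gamma$ to have sum $0$.
Let $P$ be a disk with three holes, with loops $x_1,x_2,x_3$ around the
holes whose product $\ell=x_1x_2x_3$ is the outer boundary. Let $h$ be the
circle factor of $P\times S^1$. Dehn filling the three inner tori along the
curves $x_i^{n_i}h^{-c_i}$ gives an oriented Seifert manifold $X(\gamma)$,
with fundamental group
\[ \pi(\gamma)=\langle\, x_1,x_2,x_3,h\mid [x_i,h]=1,\ x_i^{n_i}=h^{c_i}
\,\rangle\ .\]
The curves $\ell$ and $h$ form a basis of its boundary torus. The manifold
with this basis depends only on the triple. Indeed, permutations are
realized by homeomorphisms of $P$, and for integers $t_i$ with sum $0$ there
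is a homeomorphism of $P\times S^1$ that takes $x_i$ to $x_ih^{t_i}$ and
is the identity on the outer torus. The homomorphism $h\mapsto n$,
$x_i\mapsto n\gamma_i$ exhibits $X(\gamma)$ as the mapping torus of a map of
order $n$ on a surface from which one free orbit of disks has been removed.
The boundary of each disk represents $\ell$, and the orbits represent~$h$.

Form $X(\delta)$ in the same way, with generators $y_1,y_2,y_3,k$ and
$\ell'=y_1y_2y_3$. Let $Y(D)$ be the closed oriented manifold obtained from
$X(\gamma)$ and $X(\delta)$ by the identifications $\ell=k$ and $h=\ell'$.
Its fundamental group $G(D)$ has generators $x_i$, $y_j$, $h$, $k$ and
relations
\begin{equation}\label{eq:presentation}
\begin{aligned}
{}[x_i,h]&=1,\qquad & x_i^{n_i}&=h^{c_i},\qquad & x_1x_2x_3&=k,\\
[y_j,k]&=1, & y_j^{m_j}&=k^{d_j}, & y_1y_2y_3&=h\ .
\end{aligned}
\end{equation}
Both pieces are irreducible with incompressible boundary, so $Y(D)$ is an
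irreducible graph manifold. Since $\sum\gamma_i=\sum\delta_j=0$, the
abelianized relations have determinant $\pm n_1n_2n_3m_1m_2m_3$. Thus $Y(D)$
is a rational homology sphere, with
\begin{equation}\label{eq:homology}
|H_1(Y(D);\Z)|=n_1n_2n_3m_1m_2m_3\ .
\end{equation}

We note two symmetries of \eqref{eq:presentation}. First,
$G(\gamma;\delta)\cong G(\delta;\gamma)$. Second,
$G(\gamma;\delta)\cong G(-\gamma;-\delta)$, as one sees by replacing $h$
with $h^{-1}$ and $(y_1,y_2,y_3)$ with $(y_3^{-1},y_2^{-1},y_1^{-1})$.

\begin{theorem}\label{thm:main}
Let $D=(\gamma;\delta)$ be a data set.
\begin{enumerate}
\item[(a)] For every unit $\kappa$ modulo $N$, the groups $G(D)$ and
$G(\kappa D)$ have the same finite quotients.
\item[(b)] $G(D)$ is left-orderable if and only if $\gamma$ and $\delta$ have
the same type.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), we count homomorphisms to a finite group $Q$. Given commuting
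elements $p,q\in Q$, let $\nu_\gamma(p,q)$ be the number of homomorphisms
$\pi(\gamma)\to Q$ taking $h$ to $p$ and $\ell$ to $q$. Then
\[ |\Hom(G(D),Q)|=\sum_{pq=qp}\nu_\gamma(p,q)\,\nu_\delta(q,p)\ .\]
Choose integers $\lambda$ and $\mu$ with $\lambda\equiv\kappa\pmod N$ and
$\lambda\mu\equiv1\pmod{N|Q|}$. We claim that
\begin{equation}\label{eq:scaling}
\nu_\gamma(p^\lambda,q)=\nu_{\lambda\gamma}(p,q)\qquad\text{and}\qquad
\nu_\gamma(p^\lambda,q^\lambda)=\nu_\gamma(p,q)\ ,
\end{equation}
and likewise for $\delta$ and $\mu$.

The elements $p$ and $p^\lambda$ have the same centralizer $C$. Both sides of
the first equation count the solutions in $C$ of $x_i^{n_i}=p^{\lambda c_i}$
and $x_1x_2x_3=q$. For the second, put
$K_i=\{x\in C\mid x^{n_i}=p^{c_i}\}$, which is a union of conjugacy classes
of $C$. The formula of Frobenius gives
\[ \nu_\gamma(p,q)=\frac1{|C|}\sum_{\chi}\frac{\chi(q^{-1})}{\chi(1)^2}
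\prod_{i=1}^3\ \sum_{x\in K_i}\chi(x)\ ,\]
where $\chi$ runs over the irreducible characters of $C$. Apply the Galois
automorphism that raises the $|Q|^{th}$ roots of unity to the power
$\lambda$. It fixes the integer on the left, and replaces each value
$\chi(x)$ by $\chi(x^\lambda)$. The bijection $x\mapsto x^\lambda$ of $C$
carries $K_i$ onto $\{x\in C\mid x^{n_i}=p^{\lambda c_i}\}$, so the right
side becomes the formula for $\nu_\gamma(p^\lambda,q^\lambda)$. This
proves~\eqref{eq:scaling}.

The substitution $(p,q)\mapsto(p^\lambda,q)$ permutes the commuting pairs.
Using it, then \eqref{eq:scaling} and $p^{\lambda\mu}=p$, we find
\begin{align*}
|\Hom(G(D),Q)|&=\sum\nu_\gamma(p^\lambda,q)\,\nu_\delta(q,p^\lambda)
=\sum\nu_{\lambda\gamma}(p,q)\,\nu_\delta(q^\mu,p)\\
&=\sum\nu_{\lambda\gamma}(p,q)\,\nu_{\mu\delta}(q,p)
=|\Hom(G(\kappa D),Q)|\ .
\end{align*}
For any finitely generated $G$, we have
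$|\Hom(G,Q)|=\sum_{R\leq Q}|\Epi(G,R)|$. By induction on $|Q|$, our two
groups have the same number of epimorphisms onto every finite group, and (a)
follows.

We turn to (b). All actions on $\R$ will be by orientation-preserving
homeomorphisms. For such homeomorphisms, write $f<f'$ when $f(t)<f'(t)$ for
every $t$. This partial order is invariant under multiplication on either
side, so $f<f'$ implies $f^r<(f')^r$ for $r>0$. Recall also that
$\Fix(f^r)=\Fix(f)$ for $r\neq0$.

We first determine what one piece permits on its boundary. Suppose that
$\gamma$ has type $1$, and that $\pi(\gamma)$ acts on $\R$ with $h>1$. We
claim that
\begin{equation}\label{eq:bounds}
\ell h>1,\qquad\text{and}\qquad \ell h^{-1}(t)<t\ \text{ for some }t\ .
\end{equation}
Put $z_i=x_ih^{-\lfloor\gamma_i\rfloor}$. In terms of these generators, $h$
is central and
\begin{equation}\label{eq:normalized}
z_i^{n_i}=h^{n_i\{\gamma_i\}},\qquad z_1z_2z_3=\ell h\ ,
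\end{equation}
the last because $\sum\lfloor\gamma_i\rfloor=-1$. The $n_i^{th}$ powers of
$z_i$ and of $hz_i^{-1}$ are positive powers of $h$, so $1<z_i<h$. Hence
$\ell h>1$. If the second assertion of \eqref{eq:bounds} failed, we would
have $z_1z_2z_3(t)\geq h^2(t)$ for all $t$. Since $z_3<h$, this would give
$z_1z_2h>h^2$, that is, $z_2>z_1^{-1}h$. Taking $n^{th}$ powers, we would get
$\{\gamma_2\}>1-\{\gamma_1\}$, which is impossible in type~$1$. This proves
the claim. When $h<1$, conjugation by $t\mapsto-t$ shows that
\eqref{eq:bounds} holds with both inequalities reversed.

Suppose now that the types differ. By symmetry we may assume that $\gamma$
has type $1$ and $\delta$ has type $2$. Every countable left-orderable group
acts faithfully on $\R$ \cite[Theorem 6.8]{Ghys}, so it suffices to show that
$G(D)$ has no nontrivial action. If it had one, then by restricting to a
component of the complement of the global fixed set, we would obtain an
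action on $\R$ with no global fixed point. Since $c_i\neq0$ and $d_j\neq0$,
the relations \eqref{eq:presentation} give
\[ \Fix(x_i)=\Fix(h)\subseteq\Fix(k),\qquad
\Fix(y_j)=\Fix(k)\subseteq\Fix(h)\ .\]
All these sets therefore equal the global fixed set, and are empty. We may
assume that $h>1$. By \eqref{eq:bounds},
\begin{equation}\label{eq:firstside}
kh>1,\qquad\text{and}\qquad kh^{-1}(t)<t\ \text{ for some }t\ .
\end{equation}
On the other side of the torus, the $y_j$ and the central element $k^{-1}$
satisfy the relations of $\pi(-\delta)$, with $h$ in the role of $\ell$, and
$-\delta$ has type $1$. If $k^{-1}>1$, then \eqref{eq:bounds} says that $hk$
moves some point to the left. If $k^{-1}<1$, then its reversed form says
that $hk^{-1}<1$, that is, $kh^{-1}>1$. As $h$ and $k$ commute, each
alternative contradicts \eqref{eq:firstside}.

Finally, suppose that the types agree. By the second symmetry, we may assume
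that both are $1$. We will construct actions of the two pieces that match
on the torus. Let $\PSLt$ act on $\R$ as the group of lifts of projective
transformations of the circle $\R/\Z$. It contains every translation
$T_s(t)=t+s$, the element $T_1$ is central, and the action on pairs $(t,t')$
with $t<t'<t+1$ is transitive. So for $0<s<1$ and any $t$, some conjugate of
$T_s$ takes $t$ to $t+3/4$. Put $h=T_1$, and choose conjugates $z_i$ of
$T_{\{\gamma_i\}}$ with
\[ z_3(0)=\tfrac34,\qquad z_2(\tfrac34)=\tfrac32,\qquad
z_1(\tfrac32)=\tfrac94\ .\]
By \eqref{eq:normalized}, this defines an action of $\pi(\gamma)$.

The element $u=\ell h^{-1}=z_1z_2z_3h^{-2}$ satisfies $u(0)=1/4$, and by
\eqref{eq:bounds} it moves some other point to the left. It therefore has a
fixed point, and is a lift of a hyperbolic element, because a lift of a
parabolic or trivial element that has a fixed point never moves points in
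both directions. Thus $\Fix(u)$ is an increasing sequence $(p_j)_{j\in\Z}$
with $p_{j+2}=p_j+1$. We may index it so that $u$ moves the points of
$(p_j,p_{j+1})$ to the right for even $j$, and to the left for odd $j$. The
element $k=\ell=uh$ commutes with $u$ and satisfies $k(p_j)=p_{j+2}$.

The same construction gives an action of $\pi(\delta)$ in which $k$ acts as
$T_1$, and $\ell'k^{-1}=hk^{-1}=u^{-1}$ acts as a lift of a hyperbolic
element with fixed points. Write $k'$ and $u'$ for the homeomorphisms by
which $k$ and $u$ act here. The fixed points $p'_j$ of $u'$ can be indexed
as before, and $k'(p'_j)=p'_{j+2}$.

Two homeomorphisms of open intervals that move every point in the same
direction are conjugate by an increasing homeomorphism. So there is an
increasing homeomorphism $f\colon[p_0,p_2]\to[p_0',p_2']$ with $fu=u'f$.
Extend it to $\R$ by the rule $f(k^r(t))=(k')^r(f(t))$. Then $fk=k'f$, and
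$fu=u'f$ holds everywhere. After conjugating the first action by $f$, the
two actions agree on $\langle u,k\rangle=\langle h,k\rangle$. Together they
define a nontrivial action of $G(D)$ on $\R$.

The group of orientation-preserving homeomorphisms of $\R$ is
left-orderable. By a theorem of S. Boyer, D. Rolfsen and B. Wiest
\cite[Theorem 1.1]{BRW}, the fundamental group of a compact orientable
irreducible $3$-manifold is left-orderable whenever it has a nontrivial
homomorphism to a left-orderable group. So $G(D)$ is left-orderable.
\end{proof}

Finitely generated groups with the same finite quotients have isomorphic
profinite completions \cite{DFPR}, so part~(a) can be read in either way.

A rational homology sphere $Y$ is an \emph{L-space} when
$\widehat{HF}(Y;\Z/2)$ has dimension $|H_1(Y;\Z)|$, the smallest possible.
The L-space conjecture is known for graph manifolds, by Boyer and Clay
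\cite{BC} and J. Hanselman, J. Rasmussen, S. Rasmussen and L. Watson
\cite{HRRW}. Precisely, for a closed orientable irreducible graph manifold,
the following are equivalent: its fundamental group is left-orderable; it
carries a co-orientable taut $C^0$ foliation; it is not an L-space. Part~(b)
now gives

\begin{corollary}\label{coro:lspace}
If $\gamma$ and $\delta$ have the same type, then $Y(\gamma;\delta)$ carries
a co-orientable taut foliation and is not an L-space. If their types
differ, then it is an L-space and carries no co-orientable taut foliation.
\end{corollary}

The question of the introduction is answered by the next corollary, in which
$G_\pm$ are the groups presented there.

\begin{corollary}\label{coro:pair}
The groups $G_+$ and $G_-$ have the same finite quotients, and are the
fundamental groups of closed orientable irreducible $3$-manifolds $Y_\pm$.
Moreover,
\begin{enumerate}
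\item[(a)] $G_+$ is left-orderable, $Y_+$ carries a co-orientable taut
foliation, and $Y_+$ is not an L-space.
\item[(b)] $G_-$ is not left-orderable, $Y_-$ carries no co-orientable taut
foliation, and $Y_-$ is an L-space.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\gamma=(\frac13,\frac13,-\frac23)$ and
$\delta=(\frac12,\frac14,-\frac34)$, both of type $1$, and put
$Y_\pm=Y(\pm\gamma;\delta)$. Taking $x_3h^{\pm1}$ and $y_3k$ as generators in
place of $x_3$ and $y_3$ turns \eqref{eq:presentation} into the presentation
of $G_\pm$, the commutation relations having become redundant. The unit
$\kappa=5$ is its own inverse modulo $12$, and is $-1$ modulo $3$ and $1$
modulo $4$. Hence $\kappa(\gamma;\delta)=(-\gamma;\delta)$. Since $-\gamma$
has type $2$, Theorem~\ref{thm:main} and Corollary~\ref{coro:lspace} complete
the proof.
\end{proof}

By \eqref{eq:homology}, the dimension of $\widehat{HF}$ is $864$ for $Y_-$,
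and is larger for $Y_+$.

\section{Margalit-Schleimer pieces and an Anosov flow}
\label{sec:examples}

To count examples, we need to know that $Y(D)$ determines $D$ up to
interchanging the two triples and negating both. This follows from the
standard uniqueness theorems for $3$-manifolds \cite{Hatcher}. Each piece has
a unique Seifert fibration up to isotopy, since its base is a disk with three
cone points. The fibers $h$ and $k$ do not match, so the gluing torus is the
JSJ decomposition of $Y(D)$. A homeomorphism $Y(D)\to Y(D')$ can therefore be
assumed to take pieces to pieces, and it preserves both orientations or
reverses both. The oriented Seifert manifold $X(\gamma)$ determines the
triple $\gamma$, and reversing its orientation negates~$\gamma$.

In \cite[Section 2]{MR}, the Margalit-Schleimer root of odd degree $n\geq3$ is
shown to come from a periodic map with the triple
\[ \sigma_n=\Big(\frac2n,\frac2n,-\frac4n\Big)\ .\]
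Pieces of this kind have the advantage of giving homology of odd order.

\begin{corollary}\label{coro:many}
For each prime $p\geq5$, there are $p-1$ pairwise nonhomeomorphic closed
graph manifolds whose fundamental groups have the same finite quotients,
with the following properties. Half of them have left-orderable groups and
carry taut foliations. The others are L-spaces and carry no taut foliation,
co-orientable or not.
\end{corollary}

\begin{proof}
Take the manifolds $Y(\kappa\sigma_p;\sigma_3)$, for $\kappa$ a unit modulo
$p$. Each $\kappa$ lifts to a unit modulo $3p$ that is $1$ modulo $3$, so
Theorem~\ref{thm:main}(a) applies. The triple $\kappa\sigma_p$ determines
$\kappa$ through its repeated entry. Since $p\neq3$ and
$-\sigma_3\neq\sigma_3$, no two of the manifolds are homeomorphic. Replacing
$\kappa$ by $-\kappa$ changes the type of $\kappa\sigma_p$, so the types
agree for exactly half of the $\kappa$. By \eqref{eq:homology} the first
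homology has the odd order $27p^3$, so every codimension-one foliation is
co-orientable. Now apply Theorem~\ref{thm:main}(b) and
Corollary~\ref{coro:lspace}.
\end{proof}

The pair $Y_\pm$ has a different advantage: its pieces are unit tangent
bundles, as in the examples of M. Handel and W. Thurston \cite{HT}. We will
use the following form of Goodman-Fried surgery \cite{Goodman, Fried,
Shannon}. Suppose that a closed orientable $3$-manifold has a transitive
Anosov flow with orientable weak foliations. Then $\pm1$ surgery on a closed
orbit, with respect to the framing given by its weak stable leaf, yields a
manifold that again has such a flow.

\begin{proposition}
The manifold $Y_+$ carries an Anosov flow with orientable weak foliations,
and $Y_-$ does not.
\end{proposition}

\begin{proof}
The weak stable foliation of such a flow is taut and co-orientable, which
rules out $Y_-$.

Let $W$ be the unit tangent bundle of a hyperbolic sphere with cone points of
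orders $3,3,3,2,4,4$. Its geodesic flow is a transitive Anosov flow with
orientable weak foliations. Let $c$ be a simple closed geodesic separating
the first three cone points from the last three. The group
$\pi_1(W)\subset\PSLt$ has standard generators $z_i$ and $w_j$, adapted to
$c$, with
\[ z_1^3=z_2^3=z_3^3=w_1^2=w_2^4=w_3^4=h=T_1,\qquad
z_1z_2z_3\,w_1w_2w_3=h^4\ .\]
A closed orbit lying over $c$ represents a hyperbolic element $u$ that has
fixed points in $\R$, and for some integer $r$ we have $z_1z_2z_3=uh^r$ and
$w_1w_2w_3=u^{-1}h^{4-r}$. Since $u^{\pm1}h>1$, \eqref{eq:bounds} and
\eqref{eq:normalized} give $r\leq2$ and $4-r\leq2$. So $r=2$.

Thus the torus over $c$ cuts $W$ into the two pieces of $Y_+$, with
$\ell=uh$ and $\ell'=u^{-1}k$, where the fiber $k$ of the second piece is
glued to $h$. Reglue by the Dehn twist of the torus that fixes $u$ and
gives $k=uh$. Then $\ell=k$ and $\ell'=h$, so the result is $Y_+$. This
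regluing is $\pm1$ surgery on the orbit $u$, framed by the torus. The circle
fibers are transverse to the weak stable foliation, so the torus and the
weak stable leaf give the same framing.
\end{proof}

\section{Twin sets}
\label{sec:twins}

The \emph{twin set} of $D$ is its orbit under the units modulo $N$. Let
$\rho(D)$ be the proportion of the units $\kappa$ for which $G(\kappa D)$ is
left-orderable. It can happen that $\rho(D)$ is $0$ or $1$. For instance,
$\rho(\sigma_3;\sigma_3)=1$, since the only units are $\pm1$ and they act on
both types alike. We will see that such cases are exceptional.

Put $\psi(x)=\{x\}-\frac12$ for $x\notin\Z$, and $\psi(x)=0$ for $x\in\Z$. The
number $\varepsilon(\gamma)=2\sum_i\psi(\gamma_i)$ is $-1$ when $\gamma$ has
type $1$, and $1$ when it has type $2$. For nonintegral rationals $\alpha$
and $\beta$, let $L$ be the least common multiple of their denominators, and
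define
\[ E(\alpha,\beta)=\frac1{\varphi(L)}\sum_{\kappa\in(\Z/L)^\times}
\psi(\kappa\alpha)\,\psi(\overline\kappa\beta)\ .\]
Averaging over the units modulo a multiple of $L$ gives the same number. By
Theorem~\ref{thm:main}(b),
\begin{equation}\label{eq:correlation}
2\rho(D)-1=\frac1{\varphi(N)}\sum_{\kappa\in(\Z/N)^\times}
\varepsilon(\kappa\gamma)\,\varepsilon(\overline\kappa\delta)
=4\sum_{i,j}E(\gamma_i,\delta_j)\ .
\end{equation}
We shall prove in Lemma~\ref{lem:kloosterman} that $E(\alpha,\beta)\to0$ as
$L\to\infty$, uniformly in $\alpha$ and~$\beta$.

\begin{theorem}\label{thm:proportion}
Let $D=(\gamma;\delta)$ range over the data sets.
\begin{enumerate}
\item[(a)] If $\gcd(n,m)\leq2$, then $\rho(D)=1/2$.
\item[(b)] $\rho(D)\to1/2$ as $\min(n_1,n_2,n_3)\to\infty$, uniformly in
$\delta$.
\item[(c)] $0<\rho(D)<1$ for all but finitely many $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
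In case (a), some unit is $-1$ modulo $n$ and $1$ modulo $m$. Multiplying
$\kappa$ by it changes the type of $\kappa\gamma$ and leaves
$\overline\kappa\delta$ unchanged. In case (b), all nine terms on the right
of \eqref{eq:correlation} tend to $0$.

For (c), suppose that $|2\rho(D)-1|=1$ along a sequence of distinct data
sets. There are only finitely many triples of each degree, and
\eqref{eq:correlation} is symmetric in $\gamma$ and $\delta$. So after
passing to a subsequence we may assume that $n\to\infty$. Arrange that
$n_1\leq n_2\leq n_3$. Since $n=\lcm(n_1,n_2)$, we have $n_2\geq\sqrt n$, and
the terms of \eqref{eq:correlation} with $i=2,3$ tend to $0$. By (b), $n_1$
is bounded along the sequence, say by $a$. The terms with $i=1$ add up to the
average of $2\psi(\kappa\gamma_1)\,\varepsilon(\overline\kappa\delta)$, whose
absolute value is at most $1-2/n_1$. Therefore
$\limsup|2\rho(D)-1|\leq1-2/a$, a contradiction.
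\end{proof}

Part (c) immediately gives

\begin{corollary}\label{coro:almostall}
For all but finitely many data sets $D$, there is a unit $\kappa$ such that
exactly one of $G(D)$ and $G(\kappa D)$ is left-orderable.
\end{corollary}

\section{There are no Seifert fibered or Sol examples}
\label{sec:geometric}

Our examples have two Seifert pieces and one torus. Known results show that
a single Seifert piece is not enough. They also explain why we could not
use the mapping tori of roots of Dehn twists themselves, which have positive
Betti number.

\begin{proposition}
Let $Y$ and $Y'$ be closed orientable irreducible $3$-manifolds whose
fundamental groups have the same finite quotients. Suppose that $b_1(Y)>0$,
or that $Y$ is Seifert fibered, or that $Y$ is a Sol manifold. Then
$\pi_1(Y)$ is left-orderable if and only if $\pi_1(Y')$ is.
\end{proposition}

\begin{proof}
The finite abelian quotients determine $b_1$. If it is positive, both groups
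map onto $\Z$ and are left-orderable by \cite[Theorem 1.1]{BRW}. Assume that
$b_1(Y)=0$. If $Y$ is Seifert fibered, then by \cite{W1} either
$\pi_1(Y)\cong\pi_1(Y')$ or $Y$ is a surface bundle over the circle, and the
latter is excluded. If $Y$ is a Sol manifold, then so is $Y'$, by \cite{WZ}.
A closed orientable Sol manifold has left-orderable group only when it is a
torus bundle \cite{BRW}, so neither group is left-orderable.
\end{proof}

Our construction says nothing about hyperbolic manifolds. For profinite
rigidity in that setting, see the work of Y. Liu \cite{Liu} and the recent
preprint of X.~Xu~\cite{Xu}.

\section{A lemma on Kloosterman sums}
\label{sec:lemma}

It remains to supply the estimate used in Section~\ref{sec:twins}. Write
$e(x)=\exp(2\pi ix)$, and let $\tau(L)$ be the number of divisors of $L$. We
will use the Weil-Estermann bound \cite[Corollary 11.12]{IK}, which says that
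\[ \Big|\sum_{\kappa\in(\Z/L)^\times}
e\Big(\frac{r\kappa+s\overline\kappa}{L}\Big)\Big|
\leq\tau(L)\gcd(r,s,L)^{1/2}L^{1/2}\]
for all integers $r$ and $s$.

\begin{lemma}\label{lem:kloosterman}
Let $c/a$ and $d/b$ be in lowest terms with $a,b>1$, and let $L=\lcm(a,b)$.
Then
\[ |E(c/a,d/b)|\leq\frac{\tau(L)^3(1+\log L)^2\sqrt L}{\varphi(L)}\ ,\]
and the right side tends to $0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
For integers $x$, the finite Fourier expansion of $\psi$ is
\[ \psi\Big(\frac xa\Big)=\sum_{0<|v|<a/2}\frac{i}{2a}
\cot\Big(\frac{\pi v}{a}\Big)\,e\Big(\frac{vx}{a}\Big)\ ,\]
and its $v^{th}$ coefficient has absolute value at most $1/(2\pi|v|)$.
Expand $\psi(\kappa c/a)$ in this way, and expand $\psi(\overline\kappa d/b)$
similarly with summation index $w$. The term of $\varphi(L)E(c/a,d/b)$ indexed
by $(v,w)$ is then the product of the two coefficients with the Kloosterman
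sum having $r=vcL/a$ and $s=wdL/b$.

Let $p$ be a prime dividing $L$. One of $a$ and $b$ is divisible by the full
power of $p$ in $L$, and correspondingly $p$ fails to divide $cL/a$ or $dL/b$.
It follows that $\gcd(r,s,L)$ divides $\gcd(v,L)\gcd(w,L)$. Therefore
\[ |E(c/a,d/b)|\leq\frac{\tau(L)\sqrt L}{\varphi(L)}
\Big(\sum_{v=1}^{L}\frac{\gcd(v,L)^{1/2}}{\pi v}\Big)^2\ .\]
Grouping the terms according to $g=\gcd(v,L)$, we see that the inner sum is
at most $\sum_{g\mid L}g^{-1/2}(1+\log L)\leq\tau(L)(1+\log L)$. This gives
the inequality. Its right side tends to $0$ because $\tau(L)$ and
$L/\varphi(L)$ are both $O(L^\eta)$ for every $\eta>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} S. Boyer and A. Clay, Foliations, orders, representations,
L-spaces and graph manifolds, \emph{Adv. Math.} 310 (2017), 159--234.

\bibitem{BGW} S. Boyer, C. McA. Gordon and L. Watson, On L-spaces and
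left-orderable fundamental groups, \emph{Math. Ann.} 356 (2013), 1213--1245.

\bibitem{BRW} S. Boyer, D. Rolfsen and B. Wiest, Orderable 3-manifold
groups, \emph{Ann. Inst. Fourier} 55 (2005), 243--288.

\bibitem{DFPR} J. Dixon, E. Formanek, J. Poland and L. Ribes, Profinite
completions and isomorphic finite quotients, \emph{J. Pure Appl. Algebra} 23
(1982), 227--231.

\bibitem{EHN} D. Eisenbud, U. Hirsch and W. Neumann, Transverse foliations
of Seifert bundles and self homeomorphism of the circle, \emph{Comment.
Math. Helv.} 56 (1981), 638--660.

\bibitem{Fried} D. Fried, Transitive Anosov flows and pseudo-Anosov maps,
\emph{Topology} 22 (1983), 299--303.

\bibitem{Funar} L. Funar, Torus bundles not distinguished by TQFT
invariants, \emph{Geom. Topol.} 17 (2013), 2289--2344.

\bibitem{Ghys} \'E. Ghys, Groups acting on the circle, \emph{Enseign. Math.}
47 (2001), 329--407.

\bibitem{Goodman} S. Goodman, Dehn surgery on Anosov flows, in
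\emph{Geometric dynamics}, Lecture Notes in Math. 1007, Springer, 1983,
300--307.

\bibitem{HT} M. Handel and W. Thurston, Anosov flows on new three manifolds,
\emph{Invent. Math.} 59 (1980), 95--103.

\bibitem{HRRW} J. Hanselman, J. Rasmussen, S. D. Rasmussen and L. Watson,
L-spaces, taut foliations, and graph manifolds, \emph{Compos. Math.} 156
(2020), 604--612.

\bibitem{Hatcher} A. Hatcher, \emph{Notes on basic 3-manifold topology}.

\bibitem{Hempel} J. Hempel, Some 3-manifold groups with the same finite
quotients, arXiv:1409.3509.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory},
Amer. Math. Soc., 2004.

\bibitem{JZ} A. Jaikin-Zapirain, Recognition of being fibered for compact
3-manifolds, \emph{Geom. Topol.} 24 (2020), 409--420.

\bibitem{JN} M. Jankins and W. Neumann, Rotation numbers of products of
circle homeomorphisms, \emph{Math. Ann.} 271 (1985), 381--400.

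\bibitem{Juhasz} A. Juh\'asz, A survey of Heegaard Floer homology, in
\emph{New ideas in low dimensional topology}, World Scientific, 2015.

\bibitem{KK} H. Kammeyer and S. Kionke, Infinite groups from the profinite
point of view, arXiv:2506.08755.

\bibitem{Liu} Y. Liu, Finite-volume hyperbolic 3-manifolds are almost
determined by finite quotient groups, \emph{Invent. Math.} 231 (2023),
741--804.

\bibitem{MS} D. Margalit and S. Schleimer, Dehn twists have roots,
\emph{Geom. Topol.} 13 (2009), 1495--1497.

\bibitem{MR} D. McCullough and K. Rajeevsarathy, Roots of Dehn twists,
arXiv:0906.1601.

\bibitem{Naimi} R. Naimi, Foliations transverse to fibers of Seifert
manifolds, \emph{Comment. Math. Helv.} 69 (1994), 155--162.

\bibitem{NB} C.-F. Nyberg-Brodda, Free-by-cyclic groups are not relatively
profinitely rigid, arXiv:2607.23780.

\bibitem{Shannon} M. Shannon, Hyperbolic models for transitive topological
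Anosov flows in dimension three, preprint, 2021.

\bibitem{W1} G. Wilkes, Profinite rigidity for Seifert fibre spaces,
\emph{Geom. Dedicata} 188 (2017), 141--163.

\bibitem{W2} G. Wilkes, Profinite rigidity of graph manifolds and JSJ
decompositions of 3-manifolds, \emph{J. Algebra} 502 (2018), 538--587.

\bibitem{WZ} H. Wilton and P. Zalesskii, Distinguishing geometries using
finite quotients, \emph{Geom. Topol.} 21 (2017), 345--384.

\bibitem{Xu} X. Xu, Profinite rigidity in lattices of
$\mathrm{PSL}(2,\mathbb{C})$, arXiv:2608.07350.

\end{thebibliography}

\end{document}
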